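\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand\Cx{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bG{\mathbb{G}}
\newcommand\bO{\mathbb{O}}
\newcommand\bP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\g{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\Ob{\overline{\bO}}
\newcommand\reg{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
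\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rees}{Rees}
\newcommand\Hh{\mathrm{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{properties}[theorem]{Properties}

\begin{document}

\begin{abstract}
We show that nilpotent orbit closures need not admit deformation quantisations. The closure of the orbit $A_3+2A_1$ in type $E_8$ cannot be quantised even modulo $\hbar^3$, so its defining ideal is not the associated graded of any ideal of the enveloping algebra, in contrast with the situation for classical groups. The obstructions come from extending quantisations to the normalisation. They also give a purity theorem for the non-normal locus of a quantisable variety, and show that for closures of birationally rigid orbits which are normal in codimension two, quantisability is equivalent to normality.
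\end{abstract}

\title[Quantisation and normalisation]{Obstructions to deformation quantisation for nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{vogan}, a form of the orbit method was proposed in which non-commutative algebras are attached to ramified covers of the closures of coadjoint orbits of a complex semisimple Lie algebra $\g$. The most basic of these covers is the closure $\Ob$ of a nilpotent orbit itself. Quantising it means finding a filtered algebra whose associated graded is the Poisson algebra $\Cx[\Ob]$, for instance a quotient $U(\g)/\cI$ with $\gr \cI$ the prime ideal of $\Ob$. In \cite{brylinski}, filtered quantisations were constructed for all nilpotent orbit closures of the groups $\mathrm{GL}_n$, $\mathrm{O}_n$ and $\mathrm{Sp}_{2n}$, including those which are not normal.

For general $\g$, two approximations to such a quantisation are known. By work culminating in \cite{premet}, there is always a primitive ideal whose associated graded agrees generically with the ideal of $\Ob$, though associated gradeds of this kind can fail to be prime already in type $G_2$ (see \cite{LS}). On the other hand, the normalisation of $\Ob$ always has filtered quantisations, classified in \cite{losevOrbit}. This leaves the problem of quantising the non-normal orbit closures in exceptional types. In this paper, we show that this is impossible in general, even if we ask for neither a filtration nor equivariance, and only work to second order in $\hbar$.

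A Poisson bracket on a variety always extends to the normalisation \cite{kaledin}. The corresponding statement for quantisations is false, but it holds when the normalisation is Cohen--Macaulay and the non-normal locus has codimension at least $3$ (Lemma \ref{extend}). We then quantise the conductor up to radical (Proposition \ref{conductor}). It follows that if a quantisable variety has smooth symplectic normalisation, then its non-normal locus has pure codimension $2$ (Corollary \ref{purity}).

Section \ref{secondsn} locates the obstruction more precisely for the simplest non-normal singularities, which we call pinches. If $\cB \subset \cA$ are the quantisations of a variety and of its normalisation, then the bimodule $\cA/\cB$ expresses the Poisson action on its classical limit as the difference of two commuting actions. For a pinch, one of these has to be scalar, and taking the trace of a quadratic relation gives a contradiction modulo $\hbar^3$ (Proposition \ref{second}). Since every Poisson algebra can be quantised modulo $\hbar^2$, no obstruction can occur earlier.

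In \S \ref{orbitsn}, we combine these results with the description in \cite{FJLS} of the generic singularities of orbit closures. Our main result is Theorem \ref{mainthm}: \emph{the closure of the orbit $A_3+2A_1$ in $E_8$ has no quantisation modulo $\hbar^3$.} Whereas the non-quantisable Poisson algebras of \cite{mathieu} have nilpotents, this is an irreducible variety with finitely many symplectic leaves.

Theorem \ref{rigidthm} then shows that if $\bO$ is birationally rigid and $\Ob$ is normal in codimension $2$, then $\Ob$ has a formal quantisation if and only if it is normal, which gives a second counterexample in $E_8$. For self-dual quantisations, rigidity can be weakened to smoothness of the normalisation in codimension $2$, and there is then a counterexample in $E_6$. We do not classify all the quantisable orbit closures; \S \ref{furthersn} describes the cases which remain.

\tableofcontents

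\section{Quantisation and normalisation}\label{normsn}

In this section, we compare quantisations of a Poisson variety with those of its normalisation. We work over $\Cx$, and varieties are reduced and irreducible.

\subsection{Extending quantisations}

\begin{definition}
Let $B$ be a finitely generated Poisson algebra. For $N \ge 1$, a \emph{quantisation of $B$ of order $N$} is a flat unital associative $\Cx[\hbar]/\hbar^{N+1}$-algebra $\cB$, with an isomorphism $\cB/\hbar\cB \cong B$, written $a \mapsto \bar a$, such that
\[
[a,b] \equiv \hbar\{\bar a,\bar b\} \mod \hbar^2.
\]
A \emph{formal quantisation} is a flat $\hbar$-adically complete $\Cx[[\hbar]]$-algebra with the same data and property.
\end{definition}

We do not require the product to be given by bidifferential operators. Note that $ab+\frac{\hbar}{2}\{a,b\}$ always defines a quantisation of order $1$.

Quantisations can be localised as in \cite{kapranov}. If $\cB$ has order $N$ and $s \in \cB$, then $\ad(s)^{N+1}=0$, so the powers of $s$ form a two-sided denominator set. Exactness of localisation shows that $\cB[s^{-1}]$ is a quantisation of $B[\bar s^{-1}]$. An element is invertible if and only if it is so modulo $\hbar$, so $\cB[s^{-1}]$ depends only on the open set $\{\bar s \ne 0\}$. By induction on $N$, these algebras form a Zariski sheaf $\tilde{\cB}$ on $\Spec B$, with global sections $\cB$. For formal quantisations, we define localisations and $\tilde{\cB}$ by taking the limit over $N$.

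Now fix an affine Poisson variety $Y=\Spec B$, with normalisation
\[
\nu \co X=\Spec A \to Y.
\]
Write $Z \subset Y$ for the non-normal locus, which is the support of $A/B$. The conductor $\Ann_B(A/B)$ is the largest ideal of $A$ contained in $B$, and its vanishing locus in $X$ is $\nu^{-1}Z$. By \cite{kaledin}, the bracket on $B$ extends uniquely to $A$.

The next lemma uses the depth argument familiar from \cite{schlessinger}.

\begin{lemma}\label{extend}
Assume that $X$ is Cohen--Macaulay and that $Z$ has codimension at least $3$. For every quantisation $\cB$ of $B$, formal or of finite order, the algebra
\[
\cA:=\Gamma(Y\setminus Z,\tilde{\cB})
\]
is a quantisation of $A$ of the same order. The map $\cB \to \cA$ is injective, and its cokernel $\cQ$ is a $\cB$-bimodule, flat over the base, with $\cQ/\hbar\cQ \cong A/B$.
\end{lemma}
\begin{proof}
Set $U:=Y \setminus Z \cong X \setminus \nu^{-1}Z$. The local cohomology groups $\Hh^i_{\nu^{-1}Z}(X,\cO_X)$ vanish for $i \le 2$, so $\Hh^0(U,\cO_U)=A$ and $\Hh^1(U,\cO_U)=0$. Writing $\cA_k:=\Gamma(U,\tilde{\cB}/\hbar^{k+1})$, for $k$ at most the order of $\cB$, we thus have exact sequences
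\[
0 \to A \xrightarrow{\hbar^k} \cA_k \to \cA_{k-1} \to 0.
\]
Multiplication by $\hbar$ on $\cA_k$ is the composite of the surjection $\cA_k \to \cA_{k-1}$ with the isomorphism from $\cA_{k-1}$ to the kernel of $\cA_k \to A$. Hence $\cA_k/\hbar\cA_k=A$, and the kernel of $\hbar$ is $\hbar^k\cA_k$, which gives flatness. The condition on commutators can be checked on $U$, and the formal case follows by taking limits.

Finally, $\cB \to \cA$ is a map of flat complete modules which is injective modulo $\hbar$, so it is split injective over the base.
\end{proof}

\subsection{The conductor}

A formal quantisation $\cB$ of $B$ is left and right Noetherian, since it is complete with associated graded $B[\hbar]$. For a finitely generated left or right $\cB$-module $\cM$, write $\supp \cM \subset Y$ for the support of the $B$-module $\cM/\hbar\cM$.

\begin{lemma}\label{support}
If $\cN \subset \cM$ are finitely generated $\cB$-modules, then $\supp \cN \subset \supp \cM$.
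\end{lemma}
\begin{proof}
Let $\cT \subset \cM/\cN$ be the submodule of elements killed by a power of $\hbar$. It is finitely generated, so $\hbar^k\cT=0$ for some $k$. Then $\cT \cap \hbar^k(\cM/\cN)=\hbar^k\cT=0$, so $\cT$ embeds in $\cM/(\cN+\hbar^k\cM)$, which has a finite filtration by quotients of $\cM/\hbar\cM$. The $B$-module $\ker(\hbar \co \cT \to \cT)$ is therefore supported on $\supp \cM$. By the snake lemma, it surjects onto the kernel of $\cN/\hbar\cN \to \cM/\hbar\cM$.
\end{proof}

We now pass from a one-sided conductor to a two-sided one, in the manner usual for finite extensions of Noetherian rings, while keeping track of supports.

\begin{proposition}\label{conductor}
In the setting of Lemma \ref{extend}, assume that $\cB$ is a formal quantisation. Then
\[
\cC:=\{a \in \cA ~:~ \cA a\cA \subset \cB\}
\]
is a closed two-sided ideal of $\cA$, the quotient $\cA/\cC$ has no $\hbar$-torsion, and $\cC/\hbar\cC$ is a Poisson ideal of $A$ whose vanishing locus is $\nu^{-1}Z$.
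\end{proposition}
\begin{proof}
Choose $x_1,\ldots,x_m \in \cA$ lifting generators of the $B$-module $A$. By completeness, they generate $\cA$ both as a left and as a right $\cB$-module.

The left ideal $\cC':=\{a \in \cA : \cA a \subset \cB\}$ is the kernel of the right $\cB$-linear map
\[
\cA \to \cQ^m, \qquad a \mapsto (x_ia)_i.
\]
Thus $\cM:=\cA/\cC'$ is an $(\cA,\cB)$-bimodule which is $\hbar$-adically separated and has no $\hbar$-torsion. By Lemma \ref{support}, its support as a right $\cB$-module lies in $Z$. The left and right actions of $B$ on $\cM/\hbar\cM$ agree, since it is a quotient of $A$, so the support of $\cM$ as a left $\cB$-module also lies in $Z$.

Next, $\cC$ is the kernel of the left $\cA$-linear map
\[
\cA \to \cM^m, \qquad a \mapsto (ax_i)_i.
\]
Hence $\cC$ is closed and $\cA/\cC$ has no $\hbar$-torsion, with $\supp(\cA/\cC) \subset Z$ by Lemma \ref{support} again. In particular, $\cC/\hbar\cC$ is an ideal of $A$ with vanishing locus inside $\nu^{-1}Z$. It is contained in $B$, and therefore in the conductor, so its vanishing locus is the whole of $\nu^{-1}Z$. It is a Poisson ideal because $[\cA,\cC] \subset \cC \cap \hbar\cA=\hbar\cC$.
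\end{proof}

\subsection{Purity}

\begin{corollary}\label{purity}
Let $Y$ be an affine Poisson variety whose normalisation is smooth and symplectic. If $Y$ has a formal quantisation, then every irreducible component of the non-normal locus of $Y$ has codimension $2$.
\end{corollary}
\begin{proof}
Replacing $Y$ with a principal open subset, we may assume that $Z$ is irreducible and non-empty. If its codimension were at least $3$, then Proposition \ref{conductor} would give a Poisson ideal of $A$ other than $0$ and $A$, which is impossible for a smooth symplectic variety.

It remains to see that the codimension is even. For $b \in B$, the Hamiltonian vector field $\{b,-\}$ preserves both $A$ and $B$, so it preserves the conductor, and is tangent to the reduced subscheme $\tilde Z:=\nu^{-1}Z$. The finite map $\tilde Z \to Y$ is unramified at a general point $x$, so the differentials $db$ span $T_x^*\tilde Z$. Every linear form on $T_x\tilde Z$ is thus given by symplectic pairing with an element of $T_x\tilde Z$, making $T_x \tilde Z$ a symplectic subspace of $T_xX$.
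\end{proof}

Codimension $2$ does occur, as shown by rings of differential operators on cuspidal curves \cite{SS}. We include the calculation, since it exhibits the dependence on dimension.

\begin{example}\label{cuspex}
For $n,j \ge 1$, let $B_{n,j}$ be the subalgebra of functions on the symplectic vector space $\Cx^{2n}$ spanned by the homogeneous polynomials whose degree is either even or greater than $2j$. This is a Poisson subalgebra with normalisation $\Cx[\Cx^{2n}]$, and its non-normal locus is a point. By Corollary \ref{purity}, it has no formal quantisation for $n \ge 2$.

For $n=1$, let $\Gamma \subset \Z_{\ge 0}$ be the submonoid generated by $2$ and $2j+1$, and set $\theta:=\hbar t\partial_t$. The stabiliser of $\bigoplus_{s \in \Gamma}\Cx[\hbar]t^s$ in the algebra $\bigoplus_{k \in \Z}t^k\Cx[\theta,\hbar]$ is
\[
\bigoplus_{k \in \Z} t^k\Big(\prod_{s \in \Gamma_k}(\theta-\hbar s)\Big)\Cx[\theta,\hbar], \qquad \Gamma_k:=\{s \in \Gamma ~:~ s+k \notin \Gamma\}.
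\]
This is free over $\Cx[\hbar]$, and its reduction modulo $\hbar$ has a basis consisting of the elements $t^k\theta^d$ with $d \ge |\Gamma_k|$. Counting the even and odd elements of $\Gamma_k$ separately gives
\[
k+2|\Gamma_k|=\begin{cases} |k| & k \text{ even,}\\ \max(|k|,2j+1) & k \text{ odd.}\end{cases}
\]
Setting $t=x$ and $\theta=xz$, with $\{z,x\}=1$, thus identifies the reduction with $B_{1,j} \subset \Cx[x,z]$, and $\hbar$-adic completion gives a formal quantisation of $B_{1,j}$.
\end{example}

\section{A second order obstruction}\label{secondsn}

We now show that singularities transversally of the form $B_{n,1}$, for $n \ge 2$, are obstructed at the earliest possible stage.

\subsection{Pinches}

\begin{definition}\label{pinchdef}
Say that an affine Poisson variety $Y=\Spec B$ is a \emph{pinch of codimension $2n$} if its normalisation $X=\Spec A$ is smooth and symplectic, and there is an ideal $J \subset A$, defining a non-empty smooth subscheme $\Sigma$ of pure codimension $2n$, such that $J^2 \subset B$ and the map $B/J^2 \to A/J$ is an isomorphism.
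\end{definition}

For a pinch, we have $A=B+J$ and $B \cap J=J^2$, so
\[
Q:=A/B \cong J/J^2.
\]
This is a vector bundle on $\Sigma \cong \Spec(B/J^2)$. Hence the conductor is $J^2$, and the non-normal locus has codimension $2n$.

For $b \in B$, the derivation $\{b,-\}$ preserves the conductor, so it also preserves its radical $J$. For $a \in J^2$, it induces a $B$-linear endomorphism of $Q$, because $\{J^2,B\} \subset J^2$.

Fix a closed point $y \in \Sigma$, and let $W \subset T_y^*X$ be the fibre of $J/J^2$ at $y$. For $a \in J^2$, write $D(a) \in \End(W)$ for the map induced by $\{a,-\}$.

\begin{lemma}\label{splemma}
The Poisson tensor restricts to a symplectic form on $W$, and the image of $D$ is $\fsp(W)$. If $x,z \in J$ satisfy $\{x,z\}(y)=1$, then
\[
\tr\big(D(x^2)D(z^2)-D(xz)^2\big)=-6.
\]
\end{lemma}
\begin{proof}
Since $A=B+J$, the space $T_y^*X$ is spanned by $W$ and the differentials of elements of $B$. The latter are orthogonal to $W$, because $\{B,J\} \subset J$. The radical of the form on $W$ is thus orthogonal to the whole of $T_y^*X$, so is zero.

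For any $x,z \in J$ and $w \in W$, we have $D(xz)w=\{x,w\}z+\{z,w\}x$, so $D$ factors through the standard isomorphism $\Symm^2W \cong \fsp(W)$. When $\{x,z\}(y)=1$, the operators $D(x^2)$, $D(z^2)$ and $D(xz)$ all kill the orthogonal complement of $x,z$ in $W$. In the basis $x,z$ of the remaining plane,
\[
D(x^2)D(z^2)=\begin{pmatrix}-4&0\\0&0\end{pmatrix}, \qquad D(xz)=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
so the trace is $-4-2$.
\end{proof}

\subsection{Left and right actions}

\begin{lemma}\label{commuting}
Let $W$ be a symplectic vector space of dimension $2n \ge 4$. If $L,R \subset \End(W)$ are linear subspaces with $[L,R]=0$ and $\fsp(W) \subset L+R$, then either $L$ or $R$ consists of scalars.
\end{lemma}
\begin{proof}
Let $\langle L\rangle$ and $\langle R\rangle$ be the unital algebras they generate. As $W$ is irreducible under $\fsp(W)$, it is a simple module over $\langle L\rangle \ten \langle R\rangle$. Thus $W=W_1 \ten W_2$, with $L$ acting on the first factor and $R$ on the second. If both dimensions $d_i=\dim W_i$ were at least $2$, then $d_1d_2=2n$ would give
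\[
\dim(L+R) \le d_1^2+d_2^2-1 \le n^2+3<2n^2+n=\dim \fsp(W).
\]
One of the factors is therefore one-dimensional.
\end{proof}

\begin{proposition}\label{second}
A pinch of codimension $2n \ge 4$ has no quantisation of order $2$.
\end{proposition}
\begin{proof}
Suppose that $\cB$ is such a quantisation. Lemma \ref{extend} gives a quantisation $\cA$ of $A$, and a $\cB$-bimodule $\cQ=\cA/\cB$ which is flat over $\Cx[\hbar]/\hbar^3$, with reduction $Q$. We use flatness to identify $\hbar\cQ/\hbar^2\cQ$ and $\hbar^2\cQ$ with $Q$.

Let $\cI \subset \cB$ be the preimage of $J^2=\Ann_BQ$. For $a \in \cI$, define endomorphisms $\lambda(a),\rho(a)$ of $Q$ by
\[
aq \equiv \hbar\lambda(a)\bar q, \qquad qa \equiv \hbar\rho(a)\bar q \mod \hbar^2\cQ.
\]
These are $B$-linear, because left and right multiplications commute and the two actions of $B$ on $Q$ agree. For $a,b \in \cI$ and $q \in \cQ$, we have
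\begin{equation}\label{products}
abq=\hbar^2\lambda(a)\lambda(b)\bar q, \qquad qab=\hbar^2\rho(b)\rho(a)\bar q,
\end{equation}
and the equality $(aq)b=a(qb)$ similarly gives $\rho(b)\lambda(a)=\lambda(a)\rho(b)$.

Now choose $x,z \in J$ with $\{x,z\}(y)=1$, and lifts $e,f,h \in \cI$ of $x^2,z^2,xz$ respectively. Since $x^2z^2=(xz)^2$, we can write
\[
ef-h^2=\hbar u
\]
for some $u \in \cB$. By \eqref{products}, we have $\hbar u\cQ \subset \hbar^2\cQ$, so $\bar u$ annihilates $Q$, and $u \in \cI$. Letting this relation act on either side of $\cQ$ now gives
\begin{equation}\label{relation}
\lambda(u)=\lambda(e)\lambda(f)-\lambda(h)^2, \qquad \rho(u)=\rho(f)\rho(e)-\rho(h)^2.
\end{equation}

From here on, we regard all these operators as acting on the fibre $W$ of $Q$. Because $\cA$ quantises the bracket on $A$, we have
\[
\lambda(a)-\rho(a)=D(\bar a)
\]
for all $a \in \cI$. Lemmas \ref{splemma} and \ref{commuting} then imply that one of $\lambda,\rho$ takes only scalar values.

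The operators $D(\bar a)$ have trace $0$. Substituting $\lambda=D+\rho$ if $\rho$ is scalar, and $\rho=\lambda-D$ if $\lambda$ is scalar, we therefore find that
\[
\tr\big(\lambda(a)\lambda(b)-\rho(b)\rho(a)\big)=\pm\tr\big(D(\bar a)D(\bar b)\big),
\]
with a sign which does not depend on $a,b \in \cI$. Subtracting the equations \eqref{relation} and taking traces thus gives
\[
0=\tr D(\bar u)=\pm\tr\big(D(x^2)D(z^2)-D(xz)^2\big),
\]
contradicting Lemma \ref{splemma}.
\end{proof}

\begin{remark}
Lemma \ref{commuting} is also true for $n=1$, as $2$ is prime, so the restriction on codimension is only needed in order to apply Lemma \ref{extend}. The proof thus shows that the quantisation of $B_{1,1}$ in Example \ref{cuspex} does not extend to the normalisation, even modulo $\hbar^3$.
\end{remark}

\section{Nilpotent orbit closures}\label{orbitsn}

We now take a simple Lie algebra $\g$ with adjoint group $G$, and a non-zero nilpotent orbit $\bO \subset \g^* \cong \g$. Its reduced closure $\Ob$ is a Poisson subvariety of $\g^*$, with prime ideal $I(\Ob) \subset \Symm\g$. All orbits are even-dimensional, so the normalisation of $\Ob$ is $X=\Spec \Cx[\bO]$. This has rational singularities by \cite{hinich,panyushev}, and in particular is Cohen--Macaulay.

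\begin{definition}
A two-sided ideal $\cI \subset U(\g)$ \emph{quantises} $\Ob$ if $\gr \cI=I(\Ob)$ for the Poincar\'e--Birkhoff--Witt filtration. We call $\cI$ \emph{self-dual} if it is stable under the anti-automorphism of $U(\g)$ given by $-1$ on $\g$.
\end{definition}

For a filtered algebra $(\cD,F)$, write $\Rees(\cD):=\bigoplus_i\hbar^iF_i\cD$, and $\hat{\cD}$ for its $\hbar$-adic completion. If $\cI$ quantises $\Ob$, then applying this to $U(\g)/\cI$ gives a formal quantisation of $\Ob$. It is \emph{graded}, in the sense that the $\bG_m$-action on $\Ob$ lifts, with $\hbar$ of weight $1$. If $\cI$ is self-dual, then the quantisation is also \emph{even}: it has a $\bG_m$-equivariant anti-involution which sends $\hbar$ to $-\hbar$ and is the identity modulo $\hbar$.

\subsection{The orbit $A_3+2A_1$}

We use the following result of Fu, Juteau, Levy and Sommers \cite{FJLS}. In type $E_8$, the orbit $2A_2+2A_1$ is a minimal degeneration of the orbit $A_3+2A_1$, of codimension $4$, and the intersection of the closure of $A_3+2A_1$ with a Slodowy slice to $2A_2+2A_1$ is isomorphic to their singularity $m'$. This is the image of $\Cx^4$ under the map given by all monomials of degrees $2$ and $3$, so
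\[
m'=\Spec(\Cx \oplus \fm^2),
\]
for $\fm \subset \Cx[x_1,\ldots,x_4]$ the ideal of the origin. We only need this as an isomorphism of varieties.

\begin{theorem}\label{mainthm}
Let $\bO$ be the nilpotent orbit $A_3+2A_1$ in the Lie algebra $\g$ of type $E_8$. Then the Poisson algebra $\Cx[\Ob]$ has no quantisation of order $2$. In particular, it has no formal or filtered quantisation, and there is no two-sided ideal $\cI \subset U(\g)$ with $\gr \cI=I(\Ob)$.
\end{theorem}
\begin{proof}
Write $\bO'$ for the orbit $2A_2+2A_1$, and $S \cong m'$ for the slice above. The action map $G \times S \to \Ob$ is smooth, by transversality of the Slodowy slice. Its image is the open subset $V=\bO \cup \bO'$, and the preimage of $\bO'$ is $G \times \{0\}$.

Normalisation commutes with smooth base change, so the pullback of $\nu \co \nu^{-1}V \to V$ is $G \times \Cx^4 \to G \times m'$. Hence $\nu^{-1}V$ is smooth. The reduced preimage $\Sigma$ of $\bO'$ pulls back to $G \times \{0\}$, so is smooth of codimension $4$. For the ideal sheaf $J$ of $\Sigma$, the conditions that $\nu_*J^2 \subset \cO_V$ and that $\cO_V/\nu_*J^2 \to \nu_*\cO_{\Sigma}$ be an isomorphism can be checked after faithfully flat base change, and they hold on $G \times m'$.

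The Poisson structure on the smooth variety $\nu^{-1}V$ is non-degenerate on $\bO$, whose complement has codimension $4$. Its degeneracy locus is a divisor if non-empty, so $\nu^{-1}V$ is symplectic.

Any principal open subset of $\Ob$ which is contained in $V$ and meets $\bO'$ is therefore a pinch of codimension $4$. A quantisation of $\Ob$ of order $2$ would localise to it, contradicting Proposition \ref{second}.
\end{proof}

\begin{remark}
The theorem makes no reference to a quantisation of the ambient space. Thus whichever star product we choose on $\g^*$, the ideal $I(\Ob)$ does not lift modulo $\hbar^3$ to a two-sided ideal with flat quotient.
\end{remark}

\subsection{Rigidity and self-duality}

When $X$ is singular along $\nu^{-1}Z$, Proposition \ref{conductor} still gives an obstruction, provided we can identify the quantisation $\cA$ and show that it has no suitable ideals. For this, we need the following known results.

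\begin{properties}\label{known}
\begin{enumerate}
\item The algebra $\Cx[\bO]$ has a canonical filtered quantisation $\cD$, corresponding to the parameter $0$ in the classification of \cite{losevOrbit}. The associated graded quantisation $\hat{\cD}$ is even, and there is a filtered homomorphism $U(\g) \to \cD$ lifting $\Symm\g \to \Cx[\bO]$ (see \cite{LMM}). The kernel $\cI_0$ of this homomorphism is a maximal ideal, by \cite{LMM} and \cite{MM}.

\item The orbit $\bO$ is birationally rigid if and only if the singular locus of $X$ has codimension at least $4$ and $\Hh^2(X^{\reg},\Cx)=0$ \cite{losevOrbit}. Rigid orbits are birationally rigid.

\item Let $M$ be a smooth symplectic variety with $\Hh^1(M,\cO_M)=\Hh^2(M,\cO_M)=0$. Sheaves of formal quantisations of $\cO_M$ are determined up to isomorphism by their periods in $\Hh^2(M,\Cx)[[\hbar]]$ \cite[Theorem 1.8]{BK}. If $\bG_m$ acts on $M$, scaling the symplectic form with positive weight, then all even graded quantisations have the same period, so are isomorphic \cite[\S 2.3]{losevIso}.
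\end{enumerate}
\end{properties}

\begin{lemma}\label{simple}
If $\cC \subset \hat{\cD}$ is a non-zero closed two-sided ideal for which $\hat{\cD}/\cC$ has no $\hbar$-torsion, then $\cC=\hat{\cD}$.
\end{lemma}
\begin{proof}
First, $\cD$ is simple. Indeed, $\gr\cD$ is a domain, so the quotient of $\cD$ by a non-zero ideal has Gelfand--Kirillov dimension less than $\dim\bO$. If this quotient is non-zero, then it contains the simple algebra $U(\g)/\cI_0$, which has Gelfand--Kirillov dimension $\dim\bO$ because $\cD$ is finite over it. The centre of $\cD$ is $\Cx$, as $\Cx[\bO]^G=\Cx$, so $\cD \ten_{\Cx}\Cx((\hbar))$ is also simple.

The adjoint action of $\xi \in \g$ on $\hat{\cD}$ is $\hbar^{-1}[\hbar\xi,-]$, which preserves $\cC$ because the quotient has no $\hbar$-torsion. The action is locally finite on each $\hat{\cD}/\hbar^N$, so the projections onto isotypic components are defined on $\hat{\cD}$, and they preserve the closed submodule $\cC$. Thus $\cC$ has a non-zero element in the image of one of these projections.

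Each irreducible representation occurs with finite multiplicity in $\Cx[\bO]$, so the isotypic components of $\Rees(\cD)$ are finite $\Cx[\hbar]$-modules. Our element therefore lies in the subalgebra
\[
\Rees(\cD)\ten_{\Cx[\hbar]}\Cx[[\hbar]] \subset \hat{\cD},
\]
which becomes the simple algebra $\cD \ten_{\Cx}\Cx((\hbar))$ on inverting $\hbar$. It follows that $\cC$ contains a power of $\hbar$, and hence contains $1$.
\end{proof}

\begin{theorem}\label{rigidthm}
Assume that $\Ob$ is normal in codimension $2$, and that its normalisation is smooth in codimension $2$. Then $\Ob$ is quantised by a self-dual ideal of $U(\g)$ if and only if $\Ob$ is normal.

If in addition $\bO$ is birationally rigid, then these conditions are also equivalent to the existence of a formal quantisation of $\Cx[\Ob]$.
\end{theorem}
\begin{proof}
If $\Ob$ is normal, then $\Symm\g \to \gr\cD$ is surjective with kernel $I(\Ob)$, so $\cI_0$ quantises $\Ob$. In this case $F_1\cD=\Cx \oplus \g$. Evenness gives a filtered anti-involution of $\cD$ acting as $-1$ on $F_1\cD/F_0\cD$. This preserves $[F_1\cD,F_1\cD]=\g$, so acts as $-1$ on $\g$, and $\cI_0$ is self-dual.

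Conversely, let $\cB$ be a formal quantisation of $\Cx[\Ob]$, and assume either that it comes from a self-dual ideal or that $\bO$ is birationally rigid. The non-normal locus $Z$ and the singular locus of $X$ are finite unions of even-dimensional $G$-orbits, so both have codimension at least $4$. Lemma \ref{extend} then gives a formal quantisation $\cA$ of $\Cx[\bO]$. Since $X$ is Cohen--Macaulay, we have $\Hh^i(X^{\reg},\cO)=0$ for $i=1,2$, and any formal quantisation of $\Cx[\bO]$ is the algebra of sections of its localisation over $X^{\reg}$.

If $\bO$ is birationally rigid, then Properties \ref{known} (2) and (3) give $\cA \cong \hat{\cD}$. If $\cB$ comes from a self-dual ideal, then its grading and anti-involution pass to the localisations at homogeneous elements, and hence to $\cA$. Thus $\cA$ is even and graded, and Properties \ref{known} (1) and (3) again give $\cA \cong \hat{\cD}$.

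The ideal $\cC \subset \cA$ of Proposition \ref{conductor} is non-zero, as $\nu^{-1}Z \ne X$. Lemma \ref{simple} now gives $\cC=\cA$, so $Z$ is empty.
\end{proof}

Both codimension hypotheses hold whenever $\Ob \setminus \bO$ has codimension at least $4$, as in the following two cases.

\begin{example}
In type $E_8$, the orbit $2A_2+A_1$ is rigid (see the tables of \cite{dGE}). It has dimension $162$, and its boundary has dimension $156$. Its closure is not normal: by \cite{FJLS}, the slice to the orbit $2A_2$ has two branches, each isomorphic to the closure of the minimal orbit of $G_2$. The closure of $2A_2+A_1$ therefore has no formal quantisation.
\end{example}

\begin{example}\label{E6ex}
In type $E_6$, the orbit $A_2+A_1$ has dimension $46$ and boundary of dimension $42$, and its closure has two branches along the orbit $A_2$ \cite{FJLS}. This closure is therefore not quantised by any self-dual ideal.
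\end{example}

\subsection{The remaining orbit closures}\label{furthersn}

The arguments above give no obstruction to the existence of a quantisation in two situations, and in both there are quantisable local models.

The first is when $\Ob$ fails to be normal in codimension $2$, so that Lemma \ref{extend} does not apply. This includes the non-normal orbit closures in classical types, by \cite{KP}. It also includes closures with the singularity $m$ of \cite{FJLS}, which is the quantisable surface $\Spec B_{1,1}$ of Example \ref{cuspex}.

The second is when the normalisation has quantisations which are not simple. For instance, the algebra $\cD(\bP^n)$ of global differential operators on projective space quantises the closure of the minimal orbit of $\mathfrak{sl}_{n+1}$, and has a character given by its action on constants. The fibre product $\cD(\bP^n)\times_{\Cx}\cD(\bP^n)$ then quantises two copies of that closure glued at their vertices. For $n=2$, these are the branches occurring in Example \ref{E6ex}, where our obstruction applies only to self-dual ideals.

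We do not determine here which of the exceptional orbit closures of these two kinds can be quantised globally.

\end{document}
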